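# Local Minimax Rates of Estimating Approximate Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A claimed $(\varepsilon,\delta)$-differential privacy guarantee can be audited by estimating a divergence between two output distributions and comparing it with $\delta$. For $n$ samples on $S$ symbols, Liu and Oh obtained the worst-case mean squared error $e^\varepsilon S/(n\ln n)$, assuming $\ln n\lesssim\ln S$. We determine the smallest detectable excess over $\delta$, up to universal constants, for all $S$, $n$, $\varepsilon$ and $\delta$. One estimator attains it at all levels $\delta$ simultaneously. In the worst case we obtain the minimax mean squared error $\min\{1,e^\varepsilon S/(n\ln S)\}$, with no restriction on the parameters. For small $\delta$ the worst-case rate can be beaten. For example, when $\varepsilon\ge1$, detecting a small violation $\alpha$ of pure privacy takes on the order of
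$$e^\varepsilon\Big(\frac{S}{\alpha\ln S}+\frac{S}{\alpha^2\ln^3S}\Big)$$
samples. This is smaller than the cost of minimax estimation to accuracy $\alpha$ by a factor of up to $\ln^2S$.

## 1 Introduction

An auditor who cannot read the code of a privatization mechanism can still run it on two neighboring databases and compare the outputs. Liu and Oh [LO19] treated this as a functional estimation problem and found its minimax rate when the output alphabet is large.

A minimax rate describes the hardest pair of output distributions, and that pair need not be private. Claimed values of $\delta$ are usually zero or very small, and the auditor needs to know how accurately the divergence can be resolved at the claimed level. We answer this question for every level.

**Problem formulation.** Let $P$ and $Q$ be the two output distributions on $[S]=\{1,\dots,S\}$, where $S\ge2$. For $\varepsilon\ge0$, put
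$$d=d_\varepsilon(P\|Q)=\sum_{i=1}^S[p_i-e^\varepsilon q_i]^+ .$$
A mechanism is $(\varepsilon,\delta)$-differentially private exactly when $d\le\delta$ for every ordered pair of neighbors. As in [LO19], we observe $\mathrm{Poi}(n)$ independent samples from each distribution. Here $n>0$ is arbitrary.

Call a gap $\alpha$ *detectable at level* $\delta\in[0,1)$ if some possibly randomized test separates $d\le\delta$ from $d\ge\delta+\alpha$, with error probability at most $0.1$ for every pair in either class. The *local minimax rate* $\alpha^*(\delta)$ is the infimum of the detectable gaps. A bound on the root mean squared error bounds $\alpha^*(\delta)$, up to a constant, by the same quantity at every $\delta$.

**Contributions.** We prove that $\alpha^*(\delta)\asymp\psi(\delta)$ for all parameters, where $\psi$ is the explicit function in Section 2.1 (Theorems 1 and 2). This strengthens the main theorem of [LO19] in two ways.

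First, we obtain the minimax mean squared error without any relation between $n$ and $S$, and with tuning constants that do not depend on $\varepsilon$ (Corollary 3).

Second, we show that this worst-case rate is suboptimal for auditing small $\delta$, and we find the optimal one (Corollary 4). For pure privacy with $\varepsilon\ge1$ and $n\ge e^\varepsilon S\ln S$, the rate is $\sqrt{e^\varepsilon S/(n\ln^3S)}$. The effective sample size is thus amplified by three logarithmic factors instead of one.

For $\varepsilon$ bounded away from zero, the same rates hold when both orders of the pair are audited (Theorem 5).

**Related work.** The closest work is [LO19]. It proves the upper bound $e^\varepsilon S/(n\ln n)$ when $\ln n\lesssim\ln S$, and a matching lower bound when also $n\gtrsim e^\varepsilon S/\ln S$. It builds on estimators of total variation distance [VV11, JHW18].

Gilbert and McMillan [GM18] studied black-box testing of approximate privacy. Suppressing the dependence on $\varepsilon$, they placed its sample complexity between $\max\{S^{1-o(1)},\alpha^{-2}\}$ and $S/\alpha^2$. Tests of trade-off functions are studied in [SWM26].

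At $\varepsilon=0$ our problem is tolerant closeness testing. The case $\delta=0$ was solved in [CDVV14], and [CJKL22] gave bounds within a logarithmic factor for $\delta\lesssim\alpha$. See [KMWB25] for Gaussian analogues. Our focus is $\varepsilon>0$, where the null hypothesis becomes one-sided. This produces the factor $\ell$ below, which equals one when $\varepsilon=0$.

Several of our tools are borrowed. Unbiased estimation of a smooth approximation, and lower bounds by moment matching, were developed in [LNS99, CL11, WY16]. Factoring a difference through square roots comes from [JHW18]. Asymmetric moment problems appear in [CJKL22], and hiding light symbols among heavier ones appears in [Val11, CDVV14]. The growth of Chebyshev polynomials outside $[-1,1]$ yields $\ln^{-3/2}$ factors in a one-sided Gaussian contamination model [CDRV21].

**Notations.** We write $\wedge$ and $\vee$ for minimum and maximum, $t^\pm=(\pm t)\vee0$, and $\ln^+t=(\ln t)^+$. The point mass at $t$ is $\mathbf 1_t$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ are universal, as is $C$, whose value may change from line to line. Throughout,
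$$\gamma=e^\varepsilon,\qquad N=\frac n\gamma,\qquad \sigma=\frac1{\sqrt N},\qquad r=\sqrt{\frac{S}{N\ln S}},\qquad H_{K,k}=\frac S{NK}+\frac1k\sqrt{\frac S{NK}} .$$

## 2 Estimating privacy guarantees at every level

### 2.1 The rate

For $0\le\delta\le1/2$, let
$$\rho=\varepsilon+\delta+\sigma,\qquad \kappa=\rho\wedge r,\qquad L=1+\ln\frac\kappa\sigma,\qquad \ell=1+\ln^+\frac{\kappa}{\delta+\sigma},\qquad H=H_{L,\ell}.$$
Define
$$\psi(\delta)=\begin{cases}1\wedge H\wedge\sqrt{\rho H},&0\le\delta\le1/2,\\[2pt] (1-\delta)\wedge r\sqrt{1-\delta},&1/2<\delta<1.\end{cases}$$
Roughly, $L$ is the degree of approximation that the sampling noise permits. The factor $e^\ell$ is how much a statistic can overweight the violating symbols before a violation of size $\delta$ causes a false alarm.

### 2.2 Estimator for $d_\varepsilon(P\|Q)$

Keep each sample from $P$ with probability $1/\gamma$. The counts of symbol $i$ are then independent variables $X_i\sim\mathrm{Poi}(\lambda_i)$ and $Y_i\sim\mathrm{Poi}(\mu_i)$, with $\lambda_i=Np_i$ and $\mu_i=nq_i$. In these terms $d=N^{-1}\sum_i[\lambda_i-\mu_i]^+$.

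We first smooth the sign of $\lambda-\mu$. For $\tau>0$, put
$$\phi(z)=\frac3\pi\int_0^z\Big(\frac{\sin t}t\Big)^4dt,\qquad s_\tau(\lambda,\mu)=\phi\big(\tau(\sqrt\lambda-\sqrt\mu)\big)\,\phi\big(\tau(\sqrt\lambda+\sqrt\mu)\big).$$
The function $\phi$ is odd and entire, and it increases from $-1$ to $1$ on the real line. The product is even in each square root, so $s_\tau$ is entire in $(\lambda,\mu)$.

We then amplify the positive side. With $T_k$ the Chebyshev polynomial of degree $k$, define the polynomial
$$\Phi_k(s)=\frac{(1+s)\,\big(T_k(1+2s)-1\big)^2}{4k^2s}.$$
For integers $1\le k\le K$, let
$$f_{K,k}=(\lambda-\mu)\,\Phi_k\big(s_{\sqrt K/k}\big),\qquad g_K=(\lambda-\mu)\,s_{\sqrt K}.$$
The function $g_K$ approximates $|\lambda-\mu|$. The function $f_{K,k}$ can exceed $[\lambda-\mu]^+$ by a factor exponential in $k$, but it locates the boundary $\lambda=\mu$ up to $k$ times more accurately.

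For an entire function $f=\sum a_{jl}\lambda^j\mu^l$, write $\hat f(X,Y)=\sum a_{jl}(X)_j(Y)_l$, where $(X)_j$ is the falling factorial. This sum is finite.

> **Algorithm 1.** The inputs are $S,n,\varepsilon$ and the counts $(X_i,Y_i)$. The constants $c_0$ and $B$ are universal.
>
> 1. Set $K_0=\lceil c_0\ln S\rceil$. Let $\tilde d$ be the projection onto $[0,1]$ of
> $$1-\frac1{2N}\sum_i\big(X_i+Y_i-\hat g_{K_0}(X_i,Y_i)\big),$$
> and let $\hat d_0=1-\big(\sqrt{1-\tilde d}+Br\big)^2$.
> 2. Set $v=\sqrt{N+(S\wedge n)}/N$. For all integers $1\le k\le K\le2+\ln S$, compute
> $$\hat F_{K,k}=\frac1N\sum_i\hat f_{K,k}(X_i,Y_i),\qquad \hat d_{K,k}=B^{-k}\Big(\hat F_{K,k}-\big((\gamma-1)\wedge BH_{K,k}\big)-B^Kv\Big).$$
> 3. Output the point estimate $\tilde d$ and the lower estimate $\hat d=0\vee\hat d_0\vee\max_{K,k}\hat d_{K,k}$.

The algorithm does not use $\delta$. A claimed level $\delta$ is rejected when $\hat d>\delta$.

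### 2.3 Locally minimax optimal upper bound

**Theorem 1.** *There are universal constants $c_0,B,C_1$ such that the following hold for all $S\ge2$, $n>0$, $\varepsilon\ge0$ and all $P,Q$.*

*(i) $\mathbb E(\tilde d-d)^2\lesssim(1-d)r^2+r^4$.*

*(ii) With probability at least $0.95$, we have $\hat d\le d$, and also $\hat d>\delta$ for every $\delta\in[0,1)$ such that $d\ge\delta+C_1\psi(\delta)$.*

*In particular, $\alpha^*(\delta)\le C_1\psi(\delta)$.*

The proof is in Section 3.2.

### 2.4 Matching lower bound

**Theorem 2.** *For all $S\ge2$, $n>0$, $\varepsilon\ge0$ and $\delta\in[0,1)$, we have $\alpha^*(\delta)\gtrsim\psi(\delta)$.*

The proof is in Section 3.3. The two theorems determine the global minimax risk.

**Corollary 3.** *For all $S\ge2$, $n>0$ and $\varepsilon\ge0$, with the infimum taken over all estimators,*
$$\inf_{\check d}\sup_{P,Q}\mathbb E\big(\check d-d_\varepsilon(P\|Q)\big)^2\asymp1\wedge\frac{e^\varepsilon S}{n\ln S}.$$

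The upper bound follows from Theorem 1(i) and $|\tilde d-d|\le1$. Conversely, by Chebyshev's inequality, an estimator of risk at most $\alpha^2/40$ makes $\alpha$ detectable at level $1/2$. The lower bound follows because $\psi(1/2)\asymp1\wedge r$, by Lemma 1 below. The same lemma simplifies the rate when $\varepsilon$ is not too small.

**Corollary 4.** *If $r\le1\wedge\varepsilon$ and $\delta\le1/2$, then*
$$\alpha^*(\delta)\asymp r^2+\frac{r}{\ln\big(e+r/(\delta+\sigma)\big)}.$$
*If $\varepsilon\ge1$, then for every $n$,*
$$\alpha^*(0)\asymp1\wedge\Big(\frac{e^\varepsilon S}{n\ln S}+\sqrt{\frac{e^\varepsilon S}{n\ln^3S}}\Big).$$

Solving the last relation for $n$ gives the sample complexity in the abstract, for all $\alpha$ below a universal constant.

### 2.5 Auditing both orders

Define $\bar\alpha^*(\delta)$ in the same way as $\alpha^*(\delta)$, with $d_\varepsilon(P\|Q)\vee d_\varepsilon(Q\|P)$ in place of $d$. This is the two-database setting of [GM18].

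**Theorem 5.** *For all parameters, $(1-e^{-\varepsilon})\,\psi(\delta)\lesssim\bar\alpha^*(\delta)\lesssim\psi(\delta)$.*

The proof is in Section 3.4.

## 3 Proof

### 3.1 Auxiliary lemmas

**Lemma 1.** *Let $\delta\le1/2$.*

*(a) $1\le\ell\le L\le1+\ln S$, and $L\asymp\ln S$ if $\kappa=r$.*

*(b) $H\gtrsim r^2+r/\ell$, with $\asymp$ if $\kappa=r$.*

*(c) $\rho\wedge H\gtrsim\kappa/\ell$ and $\psi^2/H\lesssim\kappa$.*

*(d) $\psi\asymp1\wedge r$ if $\delta\ge r$ or $\delta=1/2$.*

*Proof.* Part (a) follows from $\sigma\le\kappa\le r=\sigma\sqrt{S/\ln S}$. It implies (b), which gives the first claim of (c). Next, $\psi^2/H\le1\wedge H\wedge\rho$. This suffices if $\kappa=\rho$. If $\kappa=r$, then $1\wedge H\lesssim r$ by (b).

For (d), the condition $\delta\ge r$ gives $\kappa=r$, $\ell=1$ and $H\asymp r\le\rho$. If instead $\delta=1/2<r$, then $H\gtrsim1$ and $\rho\ge1/2$. ∎

The next identity is a form of the Segal–Bargmann isometry for the Poisson law [AKK01]; see also [ZH08].

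**Lemma 2.** *Let $f$ be entire of exponential type on $\mathbb C^2$, and let $X\sim\mathrm{Poi}(\lambda)$ and $Y\sim\mathrm{Poi}(\mu)$ be independent. Let $Z_1,Z_2$ be independent standard complex Gaussians, with $\mathbb E|Z_j|^2=1$. Then*
$$\mathbb E\hat f(X,Y)=f(\lambda,\mu),\qquad \mathbb E|\hat f(X,Y)|^2=\mathbb E\big|f(\lambda+\sqrt\lambda Z_1,\ \mu+\sqrt\mu Z_2)\big|^2 .$$

*Proof.* With $\lambda'=\lambda+\sqrt\lambda Z_1$,
$$\mathbb E(1+z)^X(1+w)^X=e^{\lambda(z+w+zw)}=\mathbb Ee^{z\lambda'+w\overline{\lambda'}}.$$
Comparing coefficients gives $\mathbb E(X)_j=\lambda^j$ and $\mathbb E(X)_j(X)_l=\mathbb E\,\lambda'^j\,\overline{\lambda'}^{\,l}$. This proves the lemma for polynomials.

By Cauchy's estimates, the Taylor polynomials of a general $f$ share an exponential bound, so they converge in the Gaussian $L^2$ space. Their estimators therefore form a Cauchy sequence in $L^2$. These estimators also converge pointwise to $\hat f$, so both identities pass to the limit. ∎

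**Lemma 3.** *The polynomial $\Phi_k$ has degree $2k$ and nonnegative coefficients with sum at most $36^k$. Moreover,*
$$\Phi_k(s)\ge k^2s\quad(0\le s\le1),\qquad 0\le-\Phi_k(s)\le1\wedge\frac{1-|s|}{k^2|s|}\quad(-1\le s<0).$$

*Proof.* All zeros of $T_k(1+2s)$ are negative, so its coefficients are positive. Its expansion begins $1+2k^2s$, and $T_k(3)\le6^k$. On $[-1,1]$ we have $|T_k|\le1$ and $|T_k'|\le k^2$. Hence $|T_k(1+2s)-1|\le2(1\wedge k^2|s|)$ for $s\in[-1,0]$. Substituting these facts into the definition proves the lemma. ∎

### 3.2 Proof of Theorem 1

Write $\theta=\lambda-\mu$. The following two lemmas control the mean and the variance. They are proved in Sections 3.2.1 and 3.2.2.

**Lemma 4.** *For $\lambda,\mu\ge0$, the number $s=s_\tau(\lambda,\mu)$ lies in $[-1,1]$, has the sign of $\theta$, and satisfies*
$$|\theta|(1-|s|)\le C|s|\,w,\qquad\text{where } w=\tau^{-2}+\tau^{-1}\sqrt{\lambda\wedge\mu}.$$

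**Lemma 5.** *Let $1\le k\le K$ and $\tau=\sqrt K/k$. Let $G$ be a real polynomial of degree at most $2k$ whose coefficients have absolute sum at most $36^k$, and put $f=\theta\,G(s_\tau)$. Let $\iota=1$ if $\lambda\ge\mu$, and $\iota=-1$ otherwise. For $X,Y$ as in Lemma 2,*
$$\mathbb E\big(\hat f(X,Y)-G(\iota)(X-Y)\big)^2\le C^K\Big((\lambda\wedge\mu)+\big(1\wedge(\lambda+\mu)\big)\Big).$$

We will use the identities
$$\sum_i\theta_i^+=Nd,\qquad\sum_i\theta_i^-=N(\gamma-1+d),\qquad\sum_i(\lambda_i\wedge\mu_i)=N(1-d).\tag{1}$$

**The point estimate.** The variable $\frac12(X+Y-\hat g_{K_0})$ has mean $(\lambda\wedge\mu)+\frac12|\theta|(1-|s|)$. By Lemma 4, (1) and Cauchy–Schwarz, the bias of $\tilde d$ before projection is at most
$$C\Big(\frac S{NK_0}+\sqrt{\frac{S(1-d)}{NK_0}}\Big).$$
The variable $\frac12(X+Y-\iota(X-Y))$ has variance $\lambda\wedge\mu$. Lemma 5 with $k=1$ and $G(s)=s$ therefore bounds the variance before projection by $C^{K_0}(N(1-d)+S)/N^2$. Choose $c_0$ so that $C^{K_0}\le C\sqrt S\lesssim S/\ln^2S$. Projection does not increase the error, so (i) follows.

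For $z,z'\ge0$ we have $(\sqrt{z'}-\sqrt z)^2\le|z'-z|$, and also $(\sqrt{z'}-\sqrt z)^2\le(z'-z)^2/z$ if $z>0$. Use the first bound when $1-d\le r^2$ and the second otherwise. Then (i) gives
$$\mathbb E\Big(\sqrt{1-\tilde d}-\sqrt{1-d}\Big)^2\lesssim r^2.\tag{2}$$

**The one-sided statistics.** Take $\tau=\sqrt K/k$, so that $\sum_iw_i\le Nk^2H_{K,k}$. For $\theta\ge0$, Lemma 4 gives $s\ge\theta/(\theta+Cw)$. Combining Lemmas 3 and 4,
$$\frac{k^2\theta^2}{\theta+Cw}\le f_{K,k}\le36^k\theta\quad(\theta\ge0),\qquad 0\le f_{K,k}\le|\theta|\wedge\frac{Cw}{k^2}\quad(\theta<0).$$
Sum over the symbols, using (1), and Cauchy–Schwarz for the lower bound. For $B$ large, the mean $F_{K,k}=\mathbb E\hat F_{K,k}$ satisfies
$$\frac{d^2}{d+CH_{K,k}}\le F_{K,k}\le B^kd+\big((\gamma-1)\wedge BH_{K,k}\big).\tag{3}$$

Now apply Lemma 5 with $G=\Phi_k$. If $\lambda<\mu$, then $G(\iota)=0$. If $\lambda\ge\mu$, then $\mathrm{Var}(X-Y)\le2\lambda$. In both cases $\mathrm{Var}\,\hat f_{K,k}\le C^K(\lambda+(1\wedge\mu))$. Hence $\mathrm{Var}\,\hat F_{K,k}\le C^Kv^2$.

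Fix a sufficiently large $B\ge e$. By (2), Chebyshev's inequality and the smallness of $\sum_{K\ge1}KC^KB^{-2K}$, with probability at least $0.95$ we have
$$\Big|\sqrt{1-\tilde d}-\sqrt{1-d}\Big|\le Br,\qquad|\hat F_{K,k}-F_{K,k}|\le B^Kv\quad\text{for all }K,k.\tag{4}$$
We work on this event. By (3) and (4), $\hat d\le d$.

**Detection.** Suppose $d\ge\delta+C_1\psi$, so that $\psi\le(1-\delta)/C_1$. None of the implicit constants below depends on $C_1$.

First suppose that $\delta>1/2$ or $r\le\delta\le1/2$. In both cases $r\le\sqrt{1-\delta}$ and $\psi\asymp r\sqrt{1-\delta}$. For $C_1$ large, (4) gives
$$\hat d_0\ge d-4Br\sqrt{1-\delta}-4B^2r^2>\delta .$$

It remains to treat $\delta\le1/2$ with $\delta<r$. Put $M=\rho\wedge H$, so that $\psi=\sqrt{HM}$. We claim that
$$(\gamma-1)\wedge H\lesssim M,\qquad v\lesssim\sigma\sqrt L.\tag{5}$$
If $\varepsilon\le1$, then $\gamma-1\le2\rho$ and $v\le2\sigma$. If $\varepsilon>1$, then $\psi\le1/C_1$ forces $M=H\le1/C_1$. For $C_1$ large, Lemma 1 then gives $r\le1$. Hence $\kappa=r$, $L\asymp\ln S$ and $S\le N\ln S$. This proves (5).

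Choose $K=\lceil L/(2\ln B)\rceil$ and $k=\lceil\ell/(2\ln B)\rceil$. This pair is used by the algorithm, and $H_{K,k}\asymp H$. We have $\sigma=\kappa e^{1-L}$ and $\delta\le\kappa\wedge(\delta+\sigma)=\kappa e^{1-\ell}$. By (5) and Lemma 1(c),
$$B^k\delta+B^Kv\lesssim\kappa e^{-\ell/2}+\kappa\sqrt L\,e^{-L/2}\lesssim\frac\kappa\ell\lesssim M .$$
Together with (4) and (5), this gives $B^k(\hat d_{K,k}-\delta)\ge F_{K,k}-CM$. On the other hand, $d\ge C_1\sqrt{HM}$, so (3) gives
$$F_{K,k}\gtrsim d\wedge\frac{d^2}H\ge C_1M .$$
Thus $\hat d_{K,k}>\delta$ for $C_1$ large. ∎

#### 3.2.1 Proof of Lemma 4

For $t\ge0$ and $\zeta\in\mathbb C$,
$$\phi(t)\gtrsim\frac t{1+t},\qquad|\phi(t+\zeta)-1|\lesssim\frac{e^{8|\zeta|}}{(1+t)^3}.\tag{6}$$
The first bound holds because $\phi$ is increasing and $\phi'(0)>0$. For the second, use $|\phi'(z)|\lesssim e^{4|\mathrm{Im}\,z|}(1+|z|)^{-4}$. Integrate over $[t,\infty)$ and over the segment from $t$ to $t+\zeta$, on which $1+|z|\ge(1+t)/(1+|\zeta|)$.

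Put $x=\sqrt\lambda-\sqrt\mu$ and $y=\sqrt\lambda+\sqrt\mu$. Then $\theta=xy$ and $y=|x|+2\sqrt{\lambda\wedge\mu}$. The claims about the range and sign of $s$ are immediate. The first bound in (6) gives
$$|\theta|\lesssim|s|\,\tau^{-2}(1+\tau|x|)(1+\tau y)\lesssim|s|\,(1+\tau|x|)^2\,w .$$
Since $y\ge|x|$, the second gives $1-|s|\lesssim(1+\tau|x|)^{-3}$. Multiplying the two estimates proves the lemma. ∎

#### 3.2.2 Proof of Lemma 5

Keep $x,y$ as above. Put $\lambda'=\lambda+\sqrt\lambda Z_1$, $\mu'=\mu+\sqrt\mu Z_2$, $R=|Z_1|+|Z_2|$ and $s'=s_\tau(\lambda',\mu')$.

The principal square root has nonnegative real part, so $|\sqrt{\lambda'}+\sqrt\lambda|\ge\sqrt\lambda$. Hence $|\sqrt{\lambda'}-\sqrt\lambda|\le|Z_1|$, and likewise for $\mu$. Thus $x$ and $y$ are each perturbed by at most $R$. By (6) and the oddness of $\phi$,
$$|s'-\iota|\le Ce^{16\tau R}(1+\tau|x|)^{-3},\qquad|s'|\le Ce^{16\tau R}.$$
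Since $k\tau=\sqrt K$ and $\tau\ge K^{-1/2}$,
$$|G(s')-G(\iota)|\le\frac{C^ke^{32\sqrt KR}}{(1+\tau|x|)^3}\le\frac{KC^ke^{32\sqrt KR}}{(1+|x|)^2}.$$
Also $|\lambda'-\mu'|\le y(|x|+R)$. Therefore
$$\big|(\lambda'-\mu')\big(G(s')-G(\iota)\big)\big|\le C^Ke^{33\sqrt KR}\,\frac y{1+|x|}.$$
We have $y/(1+|x|)\le(1\wedge|x|)+2\sqrt{\lambda\wedge\mu}$ and $x^2\le\lambda+\mu$. Gaussian tails give $\mathbb Ee^{66\sqrt KR}\le C^K$. Applying Lemma 2 to $f-G(\iota)\theta$, with $\iota$ held fixed, completes the proof. ∎

### 3.3 Proof of Theorem 2

Let $S_0$ be a large universal constant.

**Small alphabets.** For $S<S_0$ we have $\psi\lesssim(1-\delta)\wedge\sigma\sqrt{1-\delta}$. Let $\alpha$ be a small constant times the right-hand side. Put $q=(1-\delta)/(1+\gamma)$ and
$$P=(1-q,\ q),\qquad Q=(q,\ 1-q),\qquad Q'=(q-\alpha/\gamma,\ 1-q+\alpha/\gamma).$$
Then $d_\varepsilon(P\|Q)=d_\varepsilon(Q\|P)=\delta$ and $d_\varepsilon(P\|Q')=\delta+\alpha$. We use the identity
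$$\sum_{j\ge0}\frac{\mathrm{Poi}(z)(j)\,\mathrm{Poi}(z')(j)}{\mathrm{Poi}(A)(j)}=\exp\frac{(z-A)(z'-A)}A.\tag{7}$$
It bounds the $\chi^2$-divergence between the two sampling laws by $\exp(4N\alpha^2/(1-\delta))-1$, which is small. So $\alpha$ is not detectable.

**Reduction for large alphabets.** For $S\ge S_0$ we prove the following claim.

*Claim. For $\delta\le1/2$ there is $\delta_0\in[0,\delta]$ such that, on $S-2$ symbols, a gap of order $\psi(\delta)$ is not detectable at level $\delta_0$.*

To see that this suffices, put $\vartheta=(1-\delta)/(1-\delta_0)$ and map $(P,Q)$ to
$$\big(\vartheta P+(1-\vartheta)\mathbf 1_{S-1},\ \ \vartheta Q+(1-\vartheta)\mathbf 1_S\big).$$
The divergence $d$ becomes $1-\vartheta+\vartheta d$. Thus level $\delta_0$ becomes level $\delta$, and gaps are multiplied by $\vartheta$. Samples of size $\mathrm{Poi}(n)$ from the new pair can be simulated from samples of size $\mathrm{Poi}(\vartheta n)$ from the old pair. For $\delta\le1/2$ we have $\vartheta\in[1/2,1]$, and the theorem follows.

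For $\delta>1/2$, take $\delta_0$ from the claim at level $1/2$ and sample size $2(1-\delta)n$. Then $\vartheta\in[1-\delta,2(1-\delta)]$. By Lemma 1(d), the resulting gap has order $(1-\delta)(1\wedge r/\sqrt{1-\delta})=\psi(\delta)$.

The claim rests on the following lemma, proved in Section 3.3.1.

**Lemma 6.** *Let $D$ be an integer, $1\le\ell\le D$, $W>0$ and $0\le V\le W$. Put*
$$h=\frac{e^{-12}}8\Big(\frac W{D^2}\vee\frac{\sqrt{VW}}{D\ell}\Big).$$
*For $0<b\le h$ there is a signed measure $\eta$ on $[-V,W]\setminus(-h,h)$ such that*
$$\int t^j\,d\eta=b^j+(-b)^j\ \ (1\le j\le D),\qquad\int|t|\,d|\eta|\le\frac{b^2}h,\qquad\int t^-\,d|\eta|\le e^{-\ell}\,\frac{b^2}h .$$
*In particular, $|\eta|$ has total mass at most $1$.*

**Constructing two prior distributions.** Set
$$m=S-3,\quad a=\frac{1000N}m,\quad K=\lceil L\rceil,\quad A=a+K,\quad W=\sqrt{KA},\quad D=25K .$$
We distinguish three cases:

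- Case I: $\delta\ge\sigma$. Take $V=a\wedge W$.
- Case II: $\delta<\sigma\le\varepsilon$. Take $V=0$.
- Case III: $\delta<\sigma$ and $\varepsilon<\sigma$. Take $V=0$. Here $\kappa\le3\sigma$, so $K\le3$.

Let $h$ be as in Lemma 6. We always have $W\ge K\vee\sqrt{aK}$. In Case I, $VW\ge aK$. In the other cases $\ell\ge L-\ln2$, so $\ell\asymp K$. Hence in all cases
$$h\gtrsim\frac1K+\frac1\ell\sqrt{\frac aK}\asymp aH .$$

For a small universal $c$, put $\beta=c\psi$, $b=a\beta$ and $u=b^2/(ah)$. Using $\psi\le H$ and Lemma 1(c),
$$b/h\lesssim c,\qquad u\lesssim c\beta,\qquad u\lesssim c^2\kappa.\tag{8}$$
We may therefore assume $b<h\wedge a$, $u\le10^{-8}\beta$ and $100u\le\kappa/4$. In Cases I and II, take $\eta$ from Lemma 6. In Case III, take $\eta=0$. Write $\eta=\eta_+-\eta_-$ for its Jordan decomposition.

The priors $\Pi_0$ and $\Pi_1$ assign a pair of Poisson intensities $(x_i,y_i)$ to each of $m+1$ symbols. The first $m$ pairs are independent, and each is of one of two kinds:
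$$\text{decoy: }(\gamma a+K,\ a+K),\qquad\qquad\text{regular with shift }t_i\text{: }(\gamma a,\ a+t_i).$$
A symbol is a decoy with probability $a/(2A)\le1/2$, in which case we set $t_i=0$. Under $\Pi_j$, the probability of being regular with a nonzero shift in a set $E$ is $\nu_j(E)$, where
$$\nu_0=\tfrac16\,\eta_+,\qquad\nu_1=\tfrac16\,(\eta_-+\mathbf 1_b+\mathbf 1_{-b}).$$
Both measures have mass at most $1/2$. With the remaining probability, the symbol is regular with shift zero. All shifts satisfy $t_i\ge-a$ and $|t_i|\le W$.

Put $\Gamma=100mau$. The last symbol has the fixed intensities $\big(0,\,[m(\gamma-1)a-\Gamma]^+\big)$. Finally, let
$$\Lambda_P=\sum_ix_i,\qquad\Lambda_Q=\sum_iy_i,\qquad P=x/\Lambda_P,\qquad Q=y/\Lambda_Q .$$

**Separation conditions.** Let $J$ be the number of decoys. Then
$$\Lambda_P=m\gamma a+KJ,\qquad\Lambda_P-\Lambda_Q=\big(m(\gamma-1)a\wedge\Gamma\big)-\sum_it_i .\tag{9}$$
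Put $d_*=\sum_i[x_i-\gamma y_i]^+/\Lambda_P=\gamma\sum_it_i^-/\Lambda_P$. Since $1-d=\Lambda_P^{-1}\sum_i\big(x_i\wedge\gamma y_i\Lambda_P/\Lambda_Q\big)$, we have
$$d_*-[\Lambda_P/\Lambda_Q-1]^+\le d\le d_*+[1-\Lambda_P/\Lambda_Q]^+.\tag{10}$$

Under $\Pi_0$, Markov's inequality shows that with probability at least $0.98$,
$$\sum_i|t_i|\le\Gamma,\qquad\sum_it_i^-\le e^{-\ell}\Gamma.\tag{11}$$
Under $\Pi_1$, for $S_0$ large, Markov's and Chebyshev's inequalities show that with probability at least $0.96$,
$$\sum_{|t_i|\ge h}|t_i|\le\Gamma,\qquad\Big|\sum_{|t_i|=b}t_i\Big|\le10\sqrt m\,b,\qquad\#\{i:t_i=-b\}\ge\frac m{12},\qquad KJ\le100ma.\tag{12}$$
On either event, for $S_0$ large,
$$|\Lambda_P-\Lambda_Q|\le2\Gamma+10\sqrt m\,b\le10^{-5}ma\beta .$$
In particular, both totals are at least $m\gamma a/2=500n$.

Define $\delta_0=100ue^{-\ell}+[100u-\varepsilon]^+$ in Case I, and $\delta_0=0$ otherwise. In Case I, we have $\kappa e^{-\ell}\le2\delta$ and $\kappa\le\varepsilon+2\delta$, so each term of $\delta_0$ is at most $\delta/2$. Thus $\delta_0\le\delta$ in all cases. Also $\delta_0\le200u\le10^{-5}\beta$.

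Under $\Pi_0$, the event (11) implies $d\le\delta_0$. Indeed, (9), (10) and $\gamma-1\ge\varepsilon$ give
$$d\le\frac{\sum_it_i^-}{ma}+[100u-\varepsilon]^+ ,$$
which settles Case I. In Case II there are no negative shifts, and $100u\le\kappa/4\le\varepsilon$, so $d=0$. In Case III all shifts vanish, so $\Lambda_P\ge\Lambda_Q$, and $d=0$ by (10).

Under $\Pi_1$, the event (12) and (10) imply
$$d\ge\frac\beta{12\cdot101}-2\cdot10^{-5}\beta\ge\delta_0+\frac\beta{2000}.$$

**Total variation condition.** Suppose we observe independent Poisson counts with intensities $x_i$ and $y_i$. Let $G_j$ be the law under $\Pi_j$ of the two counts of a symbol $i\le m$. Let $\Delta$ be $\nu_1-\nu_0$ plus the multiple of $\mathbf 1_0$ that makes its total mass zero. Then
$$G_1-G_0=\int\mathrm{Poi}(\gamma a)\otimes\mathrm{Poi}(a+t)\,d\Delta(t),\qquad G_0\ge\frac a{2A}\,\mathrm{Poi}(\gamma a+K)\otimes\mathrm{Poi}(A).$$
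Put $\Delta_j=\int(t-K)^jd\Delta$. By (7),
$$\chi^2(G_1\|G_0)\le\frac{2A}a\,e^{K^2/(\gamma a+K)}\iint e^{(t-K)(t'-K)/A}\,d\Delta(t)\,d\Delta(t')\le\frac{2A}a\,e^K\sum_{j\ge0}\frac{2^j\Delta_j^2}{j!\,A^j}.\tag{13}$$
The spare factor $2^j$ will be used in Section 3.4.

The moments of $\Delta$ of orders $0$ and $1$ vanish. For $j\ge2$,
$$\Big|\int t^jd\Delta\Big|\le\tfrac16\big(2b^j+auW^{j-1}\big)\le auW^{j-1}.$$
Since $K\le W$, the binomial theorem gives $|\Delta_j|\le(au/W)(2W)^j$. In Cases I and II we also have $\Delta_j=0$ for $j\le D$. The right-hand side of (13) is then at most
$$2au^2e^K\sum_{j>D}\frac{(8K)^j}{j!}\le2au^2e^{K+8eK-D}\le2au^2e^{-2K}.$$
In Case III we have $K\le3$, and the full series gives the same bound up to a constant. Now $ma=1000/\sigma^2$ and $\kappa\le\sigma e^K$, so (8) yields
$$m\,\chi^2(G_1\|G_0)\lesssim c^4 .$$
The last symbol has the same law under both priors. The total variation distance between the two laws of all counts is therefore at most $\frac12\big(e^{m\chi^2(G_1\|G_0)}-1\big)^{1/2}$. For $c$ small, this is at most $1/2$.

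**Proof of the claim.** Suppose a test detects the gap $\beta/2000$ at level $\delta_0$. The counts above are the histograms of $\mathrm{Poi}(\Lambda_P)$ samples from $P$ and $\mathrm{Poi}(\Lambda_Q)$ samples from $Q$. Order both pools at random, and run the test on initial segments of independent $\mathrm{Poi}(n)$ lengths.

For independent Poisson variables, conditioning on their sum and applying Markov's inequality gives $\mathbb P(\mathrm{Poi}(n)>\mathrm{Poi}(\Lambda))\le2n/(n+\Lambda)$. So, on (11) or (12), the chance that either pool is too short is below $0.01$.

We have thus distinguished the priors with error at most $0.1+0.01+0.04$ under each. But a total variation distance of at most $1/2$ forces the two errors to sum to at least $1/2$. This contradiction proves the claim and the theorem. ∎

#### 3.3.1 Proof of Lemma 6

For real polynomials $g$ of degree at most $D$, define
$$\|g\|_0=\sup_{[0,W]}|g|\ \vee\ e^{-\ell}\sup_{[-V,0]}|g|,\qquad\|g\|=\sup_{[h,W]}|g|\ \vee\ e^{-\ell}\sup_{[-V,-h]}|g| ,$$
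where a supremum over the empty set is zero. Put $h_0=8e^{12}h$ and $R=\ell^2h_0$, and note that $R\le W$. Normalize $\|g\|_0=1$.

*A bound on the disc $|z|\le R$.* Bernstein's growth lemma [DL93, Chapter 4] states that
$$|g(z)|\le e^{D\omega}\sup_{[-V,W]}|g|,\qquad\text{where }\omega\ge0,\quad\cosh\omega=\frac{|V+z|+|W-z|}{V+W}.$$
For $t\ge0$ we have $|t+z|-\mathrm{Re}(t+z)\le2|z|\wedge|z|^2/(2t)$, reading division by zero as $+\infty$. So, for $|z|\le R$,
$$\frac{\omega^2}2\le\cosh\omega-1\le\frac{4R}W\wedge\frac{R^2}{2VW}.$$
The radius $R$ equals either $\ell^2W/D^2$ or $\ell\sqrt{VW}/D$. In both cases $D\omega\le3\ell$. Hence $|g|\le e^{4\ell}$ on this disc.

*A constant bound on the disc $|z|\le h_0$.* On the upper half of the unit disc, consider
$$\zeta\mapsto g(R\zeta^2)\exp\big(4\ell(2i\zeta-\zeta^2)\big).$$
Its modulus is at most $1$ on $[-1,1]$, because $R\le W$. The same holds on the arc $\zeta=e^{i\varphi}$, because $2\sin\varphi+\cos2\varphi\ge1$ for $0\le\varphi\le\pi$. The maximum principle gives $|g(R\zeta^2)|\le e^{12\ell|\zeta|}$. Taking $|\zeta|\le1/\ell$ shows that $|g(z)|\le e^{12}$ for $|z|\le h_0$.

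*Duality.* Cauchy's estimate now gives $|g'|\le2e^{12}/h_0=1/(4h)$ on $[-h,h]$. On that interval, therefore, $|g|\le|g(h)|+1/2$. Since $\|g\|_0=1$, it follows that $\|g\|\ge1/2$. By homogeneity, every $g$ satisfies
$$|g(b)-g(-b)|\le\frac bh\,\|g\| .$$
By the Hahn–Banach and Riesz theorems, there is a signed measure $\xi$ on $[-V,-h]\cup[h,W]$ such that
$$|\xi|([h,W])+e^\ell|\xi|([-V,-h])\le1,\qquad g(b)-g(-b)=\frac bh\int g\,d\xi\quad\text{for all such }g.$$
Set $d\eta=\dfrac{b^2}{ht}\,d\xi$. The choice $g(t)=t^{j-1}$ gives the moment identities, and the bound on $|\xi|$ gives the two inequalities. ∎

### 3.4 Proof of Theorem 5

For the upper bound, run Algorithm 1 in both orders and reject if either lower estimate exceeds $\delta$. By Theorem 1, the error probability is at most $0.1$.

For the lower bound, the example for small alphabets already satisfies the null hypothesis in both orders. The reduction to the claim also acts identically on both divergences. It therefore suffices to modify the priors.

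Give a regular symbol the intensities $(\gamma a+t_i,\ a+t_i)$, and give the last symbol $(ma,\ m\gamma a)$. Keep the decoys and the laws of the shifts. Then
$$\Lambda_P=\Lambda_Q=m(\gamma+1)a+\sum_it_i+KJ\ \ge\ m\gamma a .$$
Every symbol satisfies $y_i\le\gamma x_i$, so $d_\varepsilon(Q\|P)=0$. In the other order, $d=(\gamma-1)\sum_it_i^-/\Lambda_P$.

Under $\Pi_0$, the event (11) gives $d\le(1-\gamma^{-1})\delta_0$. Under $\Pi_1$, the event (12) gives $\Lambda_P\le103m\gamma a$, and hence
$$d\ge(1-\gamma^{-1})\frac\beta{12\cdot103}\ge(1-\gamma^{-1})\Big(\delta_0+\frac\beta{2000}\Big).$$
Applying (7) to both counts,
$$\chi^2(G_1\|G_0)\le\frac{2A}a\iint\exp\Big((t-K)(t'-K)\Big(\frac1A+\frac1{\gamma a+K}\Big)\Big)\,d\Delta(t)\,d\Delta(t').$$
Expanding the exponential shows that this is at most the right-hand side of (13). The rest of the argument is unchanged, with level $(1-\gamma^{-1})\delta_0$ and gap $(1-\gamma^{-1})\beta/2000$. ∎

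## 4 Conclusion

The accuracy of a black-box privacy audit depends on the level being audited. We determined this dependence for $d_\varepsilon(P\|Q)$ over the whole parameter range. When $\delta$ is small, a statistic can exaggerate violations by a large factor without raising false alarms, and this saves a factor of up to $\ln^2S$ in samples even for constant $\varepsilon$.

Three questions remain open. Theorem 5 leaves a gap for the two-order problem as $\varepsilon\to0$. Algorithm 1 takes the alphabet size as an input, whereas the estimator of [LO19] does not, so an adaptive version would be useful. Finally, our constants are not optimized, and we have not studied the sample sizes at which the gain appears numerically.
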